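\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\usepackage[left=3cm,right=3cm,top=4cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mf}{\mathscr{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sx}{\mathsf{x}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}

\title[Rough flux and stochastic forcing: the regularity threshold]{Conservation laws with rough flux and stochastic forcing: the regularity threshold and the absence of a stochastic flow}
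\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 60L50, 35R60, 35L65}
\keywords{scalar conservation laws, rough paths, kinetic solution, transport-collapse scheme, stochastic flow}

\begin{document}

\begin{abstract}
We consider scalar conservation laws with It\^o forcing and a space-dependent flux driven by a geometric $p$-rough path. For every $p\geq1$ we prove existence, uniqueness and $L^1$-contraction of kinetic solutions, as well as continuity with respect to the rough path, when the characteristic vector fields are $\Lip^\gamma$ for some $\gamma>p$. The noise coefficient needs to be only slightly better than $\frac12$-H\"older, and the initial datum lies in $L^1+L^2$. We show that continuity with respect to the rough path fails for every $\gamma<p$. We also show that the forcing cannot in general be treated pathwise: a one-dimensional equation with smooth coefficients and a single Brownian motion does not generate a continuous stochastic flow.
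\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{eq}
\begin{split}
\dd u+\diver\big(A(x,u)\big)\,\dd z&=g(x,u)\,\dd W,\qquad t\in(0,T),\ x\in\R^N,\\
u(0)&=u_0.
\end{split}
\end{equation}
Here $z$ is a deterministic signal in $\R^M$, enhanced to a geometric $p$-rough path, $W$ is a finite or infinite sequence of independent Brownian motions, and the forcing is an It\^o differential. The flux $A:\R^N\times\R\to\R^{N\times M}$ enters the theory through $a=\partial_uA$ and $b=\diver_xA$. We ask how regular these coefficients have to be, and whether the forcing can be handled path by path, as the flux is.

For smooth $z$ and $g=0$, well-posedness goes back to Kru\v{z}kov \cite{K}, and the kinetic formulation to Lions, Perthame and Tadmor \cite{LPT}. The case $z_t=t$ with It\^o forcing is treated, among many other works, in \cite{FN}, \cite{DV}, \cite{GH}. Rough fluxes were introduced by Lions, Perthame and Souganidis \cite{LPS13}, \cite{LPS14}, who transported the test functions along the characteristics. Gess and Souganidis \cite{GS} allowed for space dependence together with several signals, assuming $g=0$ and $a,b\in\Lip^{\gamma+2}$ with $\gamma>p$. The full equation \eqref{eq} was solved by Hofmanov\'a \cite{H} for $2<p<3$ and finite-dimensional $W$, under the assumptions
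\begin{equation}\label{old}
a,b\in\Lip^{\gamma+2},\quad g\in\Lip^{\gamma+3},\quad b(x,0)=0,\quad g(x,0)=0,\quad u_0\in L^2(\Omega;L^1)\cap L^4(\Omega;L^2).
\end{equation}
The weakest condition on a general rough flux that we know of is due to Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT}. They require $a,b\in W^{3,\infty}$ for $g=0$ and $2\leq p<3$, and they state the expectation that $\gamma>p$ derivatives should be enough. For a recent account of the subject we refer to \cite{LPW}.

Much less is known about pathwise forcing. Friz and Gess \cite{FG} solved
\begin{equation}\label{eq:semi}
\dd u+\diver f(u)\,\dd t=g(u)\,\dd w
\end{equation}
for rough $w$ and affine $g$, and obtained a random dynamical system. For nonlinear $g$, it is explained in \cite[Section 6]{LPS13} why the method of that paper does not apply. To our knowledge it has remained undecided whether some other method gives a continuous solution map.

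We prove three results. Theorem \ref{thm:main} gives well-posedness of \eqref{eq} for all $p\geq1$ with $a,b\in\Lip^\gamma$, $\gamma>p$. This is the regularity expected in \cite{DGHT}, and it is new already for $g=0$. The theorem also relaxes each of the other conditions in \eqref{old} and adds continuity with respect to the rough path. Theorem \ref{thm:sharp} shows that this continuity is lost for every $\gamma<p$. Theorem \ref{thm:noflow} shows that there is no general pathwise theory for \eqref{eq:semi}. With smooth $f$ and $g$, the solution can be discontinuous in $w$ for every H\"older norm of exponent less than one, and Brownian forcing need not generate a continuous stochastic flow.

Let us describe the proofs. In \cite{GS} and \cite{H}, solutions are mollified along the flow of characteristics. The commutator of this mollification with the derivative in the kinetic variable is controlled by second derivatives of the flow, which need not exist under our assumptions. We therefore replace the flow by a family of maps that are bounded in $C^2$. They are obtained by smoothing the Euler approximation on each dyadic time interval at its own spatial scale, and composing along the binary expansion of time. These maps follow the flow up to errors which are summable in $C^1$ because $\gamma>p$, and the errors are absorbed by shrinking the mollifier. The remaining architecture is known. Generalized solutions and their reduction come from \cite{P}, \cite{DV}, \cite{H}, and the order of the limits comes from \cite{GS}. Existence is obtained from Brenier's transport-collapse scheme \cite{B}, which was adapted to rough fluxes in \cite{GPS}.

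The first counterexample mixes the datum and then unmixes it, in the spirit of \cite{Dep}, \cite{CCS}. Its counterpart for rough differential equations is due to Davie \cite{Da}. In the second one, a shock runs through a profile that is chosen according to the path of the noise, so that the Rankine--Hugoniot equation has two solutions. It was suggested by Gassiat's example of nonuniqueness for reflected rough equations \cite{G}.

Section \ref{sec:def} contains the setting and the statements. The substitute for the flow is constructed in Section \ref{sec:rough}. Uniqueness and contraction are proved in Section \ref{sec:uniq}, existence and stability in Section \ref{sec:ex}. The counterexamples are given in Section \ref{sec:counter}.

\section{Definitions and the main result}\label{sec:def}

Put $d=N+1$ and write $y=(x,\xi)\in\R^d$. The spaces $\Lip^\gamma$ are those of \cite[Definition 10.2]{FV}. The Brownian motions are defined on a stochastic basis $(\Omega,\mf,(\mf_t),\mathbb P)$ that satisfies the usual conditions. We make the following assumptions.
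\begin{enumerate}
\item[(H1)] $p\geq1$, and $\bz$ is a continuous weak geometric rough path of finite $p$-variation above $z$. The flux $A$ is $C^1$, and the vector fields $V_j=(a_{\cdot j},-b_j)$, $j=1,\dots,M$, belong to $\Lip^\gamma(\R^d)$ for some $\gamma>p$.
\item[(H2)] $g:\R^d\to\ell^2$ satisfies $|g(x,\xi)|\leq g_0(x)+C|\xi|$, and $|g(y)-g(y')|^2=o(|y-y'|)$ as $|y-y'|\to0$, uniformly on compact sets.
\item[(H3)] With $b_0(x)=|b(\cdot,0)|_{\Lip^\gamma(B_1(x))}$, we have $\Lambda:=\|b_0\|_{L^2_x}^2+\|g_0\|_{L^2_x}^2<\infty$.
\end{enumerate}
Decreasing $\gamma$, we may and do assume that $\gamma<\lfloor p\rfloor+1$.

\subsection{Notations}

We write $\langle\cdot,\cdot\rangle$ for the integral of a product over $\R^d$, $m(\phi)$ for the integral of $\phi$ against a measure $m$, and $B_R$ for the ball of radius $R$ about the origin. We set $G=|g|$ and $\overline F=1-F$. For $R>0$ let
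$$\eta_R(\xi)=\frac{\xi^2}{R+|\xi|},\qquad E_R(u)=\int_{\R^N}\eta_R(u(x))\,\dd x.$$
The condition $\E E_1(u)<\infty$ means that $u\in(L^1+L^2)(\Omega\times\R^N)$.

The flow of the characteristic equation $\dd y=V(y)\,\dd\bz$ from time $s$ to time $t$ is denoted by $\pi_{s,t}$, and its inverse by $\theta_{s,t}$. Thus $\theta_{s,t}=\theta_{s,r}\circ\theta_{r,t}$ for $s\leq r\leq t$. These maps are $C^1$-diffeomorphisms (see Theorem \ref{thm:flow}), and they preserve volume because $\diver_yV_j=0$. We abbreviate $\pi_t=\pi_{0,t}$, $\theta_t=\theta_{0,t}$, and $\phi_t=\phi\circ\theta_t$ for a test function $\phi$. The $\xi$-component of $\theta$ is $\theta^0$.

\subsection{Definitions}

\begin{defin}[Kinetic measure]
A kinetic measure is a random nonnegative Radon measure $m$ on $[0,T]\times\R^d$ such that $t\mapsto m(\ind_{[0,t]}\phi)$ is adapted for each $\phi\in C_c(\R^d)$, and
\begin{equation}\label{decay}
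\E\,m([0,T]\times B_R)=o(R)\qquad\text{as }R\to\infty.
\end{equation}
\end{defin}

\begin{defin}[Kinetic solution]\label{def:sol}
A generalized kinetic solution with datum $u_0$ is a progressively measurable function $F_t(x,\xi)=\nu_{t,x}((\xi,\infty))$, where the $\nu_{t,x}$ are probability measures on $\R$, with the following two properties. First, writing $\nu_t=\nu_{t,x}(\dd\xi)\,\dd x$, we have $\E\int_0^T\nu_t(\eta_1)\,\dd t<\infty$. Second, there is a kinetic measure $m$ such that for every $\phi\in C^1_c(\R^d)$ and a.e.\ $(\omega,t)$
\begin{equation}\label{weak}
\langle F_t,\phi_t\rangle=\langle\ind_{u_0>\xi},\phi\rangle+\int_0^t\nu_r(g\phi_r)\,\dd W_r+\frac12\int_0^t\nu_r(G^2\partial_\xi\phi_r)\,\dd r-\int_{[0,t]\times\R^d}\partial_\xi\phi_r\,\dd m(r,y).
\end{equation}
If $F=\ind_{u>\xi}$ a.e., then $u$ is called a kinetic solution.
\end{defin}

Testing \eqref{weak} in time gives the formulation of \cite{H}, and conversely. The only difference is that we ask for less integrability. In particular, finiteness of $m$ is replaced by \eqref{decay}, a condition of the kind used for $L^1$ data in \cite{CP}, \cite{GH}. Whenever a solution is evaluated at a given time, we mean the right-continuous representative of Lemma \ref{lem:cadlag}.

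\subsection{The main result}

\begin{thm}\label{thm:main}
Assume \emph{(H1)--(H3)}, and let $u_0$ be $\mf_0$-measurable with $\E E_1(u_0)<\infty$.
\begin{enumerate}
\item[\emph{(i)}] Equation \eqref{eq} has a unique kinetic solution $u$. For every $q\geq1$ there is a constant $C$, independent of $R$ and $u_0$, such that
\begin{align}
\E\esssup_{0\leq t\leq T}E_R(u(t))^q&\leq C\,\E\big(E_R(u_0)+\Lambda/R\big)^q,&&R>0,\label{est1}\\
\E\,m\big([0,T]\times\R^N\times[-R,R]\big)&\leq C\big(R\,\E E_R(u_0)+\Lambda\big),&&R\geq1.\label{est2}
\end{align}
\item[\emph{(ii)}] Every generalized kinetic solution with datum $u_0$ equals $\ind_{u>\xi}$ a.e.
\item[\emph{(iii)}] If $u_1,u_2$ are the solutions with two such data $u_{1,0},u_{2,0}$, then for every $t\in(0,T)$
$$\E\|(u_1(t)-u_2(t))^+\|_{L^1_x}\leq\E\|(u_{1,0}-u_{2,0})^+\|_{L^1_x}.$$
\item[\emph{(iv)}] Let the rough paths $\bz^k$ converge uniformly to $\bz$ with bounded $p$-variation. Then the corresponding solutions converge to $u$ in $L^1(\Omega\times(0,T)\times B)$ for every ball $B\subset\R^N$.
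\end{enumerate}
\end{thm}

\begin{rem}
Multiplying \eqref{est1} by $R^q$ and letting $R\to\infty$ gives
$$\E\esssup_t\|u(t)\|_{L^2_x}^{2q}\leq C\,\E(\|u_0\|_{L^2_x}^2+\Lambda)^q.$$
In the same way, \eqref{est2} shows that $m$ has finite expected mass if $u_0\in L^2(\Omega\times\R^N)$. If $\Lambda=0$, then $R\to0$ gives $\E\esssup_t\|u(t)\|^q_{L^1_x}\leq C\,\E\|u_0\|^q_{L^1_x}$. Under \eqref{old} we can take $\Lambda=0$, and $q=2$ recovers the main theorem of \cite{H}.
\end{rem}

\subsection{Limits of the theory}

The exponent in (H1) cannot be lowered below $p$, even for linear equations without forcing.

\begin{thm}\label{thm:sharp}
Let $1\leq\gamma<p$, $N=2$, $M=4$, $T=4$ and $g=0$. There are a flux $A(x,u)=a(x)u$ with $a\in\Lip^\gamma$ and $b=0$, a bounded and compactly supported $u_0$, and Lipschitz paths $z^k,\tilde z^k$ with the following properties. The lifts of $z^k$ and $\tilde z^k$ converge to the same limit in the $\frac1p$-H\"older rough path metric, whereas the corresponding solutions satisfy, for all $k$ and $t\in[3,4]$,
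$$\int_{[0,2]^2}u^k(t)u_0\,\dd x=4,\qquad\int_{[0,2]^2}\tilde u^k(t)u_0\,\dd x\leq-2.$$
\end{thm}

Next, the expectation in Theorem \ref{thm:main}(iii) cannot be replaced by pathwise continuity of any kind. Let $N=T=1$. Fix a smooth $f$ with $f'\in C_b^\infty(\R)$ and a function $g\in C_c^\infty(\R)$ such that
\begin{equation}\label{fg}
\begin{gathered}
f(0)=0,\qquad f''<0\text{ on }[0,1),\qquad f=1\text{ on }[1,\infty),\\
g=0\text{ on }(-\infty,1],\qquad g(u)=u-2\text{ on }[2,4].
\end{gathered}
\end{equation}
These coefficients satisfy \eqref{old}. Let $\mathcal K\subset L^1(\R)$ be the set of functions $(2+\beta)\ind_{(0,1)}$ with $\beta$ measurable and $0\leq\beta\leq1$.

\begin{thm}\label{thm:noflow}
Let $t_*\in(0,1)$.
\begin{enumerate}
\item[\emph{(i)}] Let $W$ be a real Brownian motion, and let $u(\cdot\,;u_0)$ be the kinetic solution of
$$\dd u+\partial_xf(u)\,\dd t=g(u)\,\dd W,\qquad u(0)=u_0.$$
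Let $\varphi:\Omega\times\mathcal K\to L^1(\R)$ be any map such that, for each $u_0\in\mathcal K$, $\varphi(\cdot,u_0)=u(t_*;u_0)$ a.s. Then $\varphi(\omega,\cdot)$ is discontinuous for a.e.\ $\omega$.
\item[\emph{(ii)}] For every $\alpha\in(0,1)$ there are $u_0\in\mathcal K$ and two sequences of smooth paths $w^{\pm,n}$, with the same limit in $C^\alpha([0,1])$, such that the entropy solutions $u^{\pm,n}$ of \eqref{eq:semi} driven by $w^{\pm,n}$ satisfy
$$\liminf_{n\to\infty}\int_\R\big(u^{+,n}(t_*)-u^{-,n}(t_*)\big)\,\dd x>0.$$
\end{enumerate}
\end{thm}

By (i), the equation generates neither a continuous stochastic flow nor a continuous random dynamical system on $L^1(\R)$. Two questions are not settled here. We do not treat the endpoint $\gamma=p$, where the flow need not be differentiable and Definition \ref{def:sol} would have to be changed. Also, the flux in \eqref{fg} is constant on a half-line, so Theorem \ref{thm:noflow} says nothing about genuinely nonlinear fluxes.

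\section{Elements of rough path theory}\label{sec:rough}

We first collect the facts about rough flows that we use. The constants in this section depend only on $p$, $\gamma$, the dimensions, and bounds for $|V|_{\Lip^\gamma}$ and $\|\bz\|_{p\text{-var};[0,T]}$.

\begin{thm}\label{thm:flow}
Under \emph{(H1)} the following holds.
\begin{enumerate}
\item[\emph{(i)}] $\pi$ is a flow of $C^1$-diffeomorphisms, and $\theta_{s,t}$ is the solution map driven by the time reversal of $\bz|_{[s,t]}$. The functions $\theta_t(y)$, $\D\theta_t(y)$ are continuous in $(t,y)$, and $\|\theta_{s,t}-\id\|_{C^1_b}\leq C$. If $\bz^n\to\bz$ in $p$-variation, then $\theta^n_t\to\theta_t$ and $\D\theta_t^n\to\D\theta_t$ locally uniformly on $[0,T]\times\R^d$.
\item[\emph{(ii)}] Replacing $V$ by $\tilde V\in\Lip^\gamma$, subject to the same bound, changes $\theta_{s,t}$ by at most $C|V-\tilde V|_{\Lip^\gamma}$ in the supremum norm.
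\item[\emph{(iii)}] If $\|\bz\|_{p\text{\emph{-var}};[s,t]}\leq\ell\leq1$, then
$$\Big\|\theta_{s,t}-\id-\sum_{k=1}^{\lfloor p\rfloor}P_k\Big\|_{C^1_b}\leq C\ell^\gamma,\qquad P_k=\sum_{j_1,\dots,j_k}(V_{j_1}\cdots V_{j_k}\id)\,(\bz_{s,t}^{-1})^{j_1\dots j_k}.$$
Moreover, $|P_k|_{\Lip^{\gamma+1-k}}\leq C\ell^k$ and $\|\theta_{s,t}-\id\|_{C^1_b}\leq C\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i) see \cite[Proposition 11.11, Theorem 11.12]{FV}, and for (ii) see \cite[Theorem 10.26]{FV}. The Euler estimate \cite[Corollary 10.15]{FV} states that, for vector fields in $\Lip^{\gamma-1}$, any solution differs from its Euler approximation of order $\lfloor p\rfloor$ by at most $C\ell^\gamma$. For a Lipschitz driver, we apply it to the pair formed by the flow and its Jacobian $J$. This pair solves the equation with vector fields $(V_j(y),\D V_j(y)J)$. Since $J$ is bounded by (i), these fields can be cut off so as to lie in $\Lip^{\gamma-1}$. The Euler approximation of the pair consists of $\id+\sum_kP_k$ and its derivative, which gives the first bound in (iii).

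A general $\bz$ is, on $[s,t]$, a uniform limit of lifts of Lipschitz paths with $p$-variation at most $C\ell$. These converge in $p'$-variation for $p<p'<\gamma$, so the bound passes to the limit by (i). The other two bounds follow because $P_k$ contains at most $k-1$ derivatives of $V$.
\end{proof}

One consequence is that
\begin{equation}\label{zero}
|\theta^0_{s,t}(x,0)|\leq Cb_0(x)\qquad\text{if $\|\bz\|_{p\text{-var};[s,t]}$ is small enough.}
\end{equation}
Indeed, let $\chi$ be a cut-off equal to $1$ on $B_{1/2}(x)$ and supported in $B_1(x)$, and put $\tilde V=V+(0,\chi\,b(\cdot,0))$. The $\tilde V$-trajectory from $(x,0)$ stays above $B_{1/2}(x)$, where $\tilde V$ is tangent to $\{\xi=0\}$. By uniqueness it stays in $\{\xi=0\}$, and (ii) gives \eqref{zero}.

We measure time by the continuous and strictly increasing function
$$\tau(t)=t+\|\bz\|^p_{p\text{-var};[0,t]}.$$
For $I=[s,t]$ put $\theta_I=\theta_{s,t}$ and $\ell_I=(\tau(t)-\tau(s))^{1/p}$. By superadditivity, $\|\bz\|_{p\text{-var};I}\leq\ell_I$. Let $\kappa=\min\{1,\gamma-1\}>0$. Fix a radial, radially nonincreasing $\varrho\in C_c^\infty(B_1)$ with $\int\varrho=1$, and let $\varrho_\delta=\delta^{-d}\varrho(\cdot/\delta)$.

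\begin{lemma}\label{lem:onestep}
If $\ell_I\leq1$, there is a map $\hat\theta_I$ with $\|\hat\theta_I-\id\|_{C^2_b}\leq C\ell_I^\kappa$ and $\|\hat\theta_I-\theta_I\|_{C^1_b}\leq C\ell_I^\gamma$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_I$, $P=P_{\lfloor p\rfloor}$ and $\epsilon=\gamma-\lfloor p\rfloor\in(0,1)$. For $k<\lfloor p\rfloor$ we have $\|P_k\|_{C^2_b}\leq C\ell$. Since $|P|_{\Lip^{1+\epsilon}}\leq C\ell^{\lfloor p\rfloor}$,
$$\|P-P*\varrho_\ell\|_{C^1_b}\leq C\ell^{\lfloor p\rfloor+\epsilon}=C\ell^\gamma,\qquad\|P*\varrho_\ell\|_{C^2_b}\leq C\ell^{\gamma-1}.$$
Take $\hat\theta_I=\id+\sum_{k<\lfloor p\rfloor}P_k+P*\varrho_\ell$.
\end{proof}

The next result replaces the $C^2$ bound on the flow. The point is that its constants do not depend on $n$.

\begin{prop}\label{prop:dyadic}
There is $\ell_0>0$ with the following property. Let $\ell=\ell_{[s,t]}\leq\ell_0$ and $n\geq1$, and let $s=t_0<\dots<t_{2^n}=t$ divide $[s,t]$ into parts of equal $\tau$-length. Then there are maps $\Theta_0=\id,\Theta_1,\dots,\Theta_{2^n}=\theta_{s,t}$ such that $\|\D\Theta_i-\mathrm I\|_\infty\leq\frac12$ for all $i$, and
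\begin{equation}\label{dyadic}
\max_{i<2^n}\|\Theta_i-\id\|_{C^2_b}\leq C\ell^\kappa,\qquad\sum_{i<2^n}e_i\leq C\ell^\gamma,\quad\text{where }e_i=\|\Theta_i\circ\theta_{t_i,t_{i+1}}-\Theta_{i+1}\|_{C^1_b}.
\end{equation}
\end{prop}

\begin{proof}
A dyadic subinterval $I$ of generation $k$, in the sense of $\tau$, has $\ell_I=2^{-k/p}\ell$. For $0<i<2^n$, the binary expansion of $i$ writes $[s,t_i]$ as a union of consecutive dyadic intervals $I_1,\dots,I_r$ of strictly increasing generations. Define
$$\Theta_i=\hat\theta_{I_1}\circ\dots\circ\hat\theta_{I_r}.$$
If $\|H-\id\|_{C^2_b}\leq\epsilon\leq1$, the chain rule gives $\|\Psi\circ H-\id\|_{C^2_b}\leq(1+C\epsilon)\|\Psi-\id\|_{C^2_b}+\epsilon$. Since $\sum_k(2^{-k/p}\ell)^\kappa\leq C\ell^\kappa$, the first bound in \eqref{dyadic} follows. For small $\ell_0$, so does the bound on $\D\Theta_i-\mathrm I$.

As the $\Theta_j$, $j<2^n$, are bounded in $C^2$, Lemma \ref{lem:onestep} yields for every dyadic $I$
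\begin{equation}\label{swap}
\|\Theta_j\circ\hat\theta_I-\Theta_j\circ\theta_I\|_{C^1_b}\leq C\ell_I^\gamma.
\end{equation}
Fix $i<2^n$ and write $i+1$ as $2^{n-k}$ times an odd number, $0\leq k\leq n$. Let $J=[t_j,t_{i+1}]$ be the dyadic interval of generation $k$ ending at $t_{i+1}$. If $k\geq1$, then $\Theta_{i+1}=\Theta_j\circ\hat\theta_J$. If $k=0$, then $\Theta_{i+1}=\Theta_j\circ\theta_J$. In both cases
$$\|\Theta_{i+1}-\Theta_j\circ\theta_J\|_{C^1_b}\leq C2^{-k\gamma/p}\ell^\gamma.$$
Next, $[t_j,t_i]$ is the union of dyadic intervals $J_l=[t_{j_{l-1}},t_{j_l}]$ of generations $l=k+1,\dots,n$, where $j_k=j$ and $j_n=i$. By construction $\Theta_{j_l}=\Theta_{j_{l-1}}\circ\hat\theta_{J_l}$. Hence
$$\Theta_i\circ\theta_{t_i,t_{i+1}}-\Theta_j\circ\theta_J=\sum_{l=k+1}^n\big(\Theta_{j_{l-1}}\circ\hat\theta_{J_l}-\Theta_{j_{l-1}}\circ\theta_{J_l}\big)\circ\theta_{t_{j_l},t_{i+1}}.$$
By \eqref{swap} and the bound on $\D\theta$, the $l$-th term has $C^1_b$-norm at most $C2^{-l\gamma/p}\ell^\gamma$. Therefore $e_i\leq C2^{-k\gamma/p}\ell^\gamma$. At most $2^k$ indices $i$ belong to a given $k$, and $\sum_k2^{k(1-\gamma/p)}<\infty$ because $\gamma>p$.
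\end{proof}

\section{Contraction property}\label{sec:uniq}

We begin with the choice of representatives, as in \cite{DV}, \cite{H}.

\begin{lemma}[Right-continuous representative]\label{lem:cadlag}
A generalized kinetic solution has an adapted representative which is a.s.\ right-continuous with left limits on $[0,T)$ in the weak-star topology of $L^\infty(\R^d)$. The functions $F_t$ and $F_{t-}$ take values in $[0,1]$ and are nonincreasing in $\xi$. For each $\phi\in C^1_c(\R^d)$, \eqref{weak} holds a.s.\ for all $t<T$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{weak} is an adapted c\`adl\`ag process $X^\phi$. Let $\phi$ range over a countable subset of $C^1_c$ that is dense in $L^1$. Almost surely there is a set of times of full measure on which $\langle F_t\circ\pi_t,\phi\rangle=X^\phi_t$ for all these $\phi$. Since $0\leq F\leq1$, the function $F_t\circ\pi_t$ has one-sided weak-star limits along this set at every time. The same is true of $F_t$, because $t\mapsto\phi_t$ is continuous in $L^1$. Redefine $F_t$ as the right limit. The bounds and the monotonicity are preserved under weak-star limits. For any $\phi\in C^1_c$, the two sides of \eqref{weak} are now right-continuous and agree a.e., hence for all $t<T$.
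\end{proof}

We set $F_{0-}=\ind_{u_0>\xi}$. In this section, when the left endpoint of a time interval is $s=0$, we read $F_s$ as $F_{0-}$ and $(s,t]$ as $[0,t]$. A possible atom of $m$ at time $0$ is then treated like any other jump. The measures $\nu_t=-\partial_\xi F_t$ and $\nu_{t-}$ are nonnegative, and their $x$-marginals are bounded by Lebesgue measure.

Let $F^1,F^2$ be generalized kinetic solutions. Write $y'=(x',\xi')$ and
$$\mu^i=m^i+\tfrac12G^2\nu^i_r\,\dd r,\qquad\mathcal D=\partial_\xi+\partial_{\xi'},\qquad I_r(K)=\E\iint F^1_r(y)\overline F{}^2_r(y')K(y,y')\,\dd y\,\dd y'.$$

\begin{lemma}[Doubling of variables]\label{lem:doubling}
Let $0\leq s<t<T$ and $0\leq K\in C^1_c(\R^{2d})$, and put $K_r(y,y')=K(\theta_{s,r}y,\theta_{s,r}y')$. Then
\begin{align*}
I_t(K_t)-I_s(K)&\leq\frac12\E\int_s^t\iint K_r|g(y)-g(y')|^2\,\dd\nu^1_r(y)\,\dd\nu^2_r(y')\,\dd r\\
&\quad+\E\int_{(s,t]\times\R^d}\int|\mathcal DK_r|\,\dd y'\,\dd\mu^1(r,y)+\E\int_{(s,t]\times\R^d}\int|\mathcal DK_r|\,\dd y\,\dd\mu^2(r,y').
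\end{align*}
\end{lemma}

\begin{proof}
Let $q^i=m^i-\frac12G^2\nu^i_r\,\dd r$. Suppose first that $K=\phi\otimes\psi$, with no condition on the sign. We use \eqref{weak} for $F^1$ with test function $\phi\circ\pi_s$, and for $F^2$ with $\psi\circ\pi_s$. Note that $\langle1,\psi\circ\theta_{s,r}\rangle$ does not depend on $r$. Both $\langle F^1_r,\phi\circ\theta_{s,r}\rangle$ and $\langle\overline F{}^2_r,\psi\circ\theta_{s,r}\rangle$ are bounded, and each is the sum of a continuous square-integrable martingale and a process of integrable variation. It\^o's product rule gives
\begin{align*}
I_t(K_t)-I_s(K)&=-\E\int_{(s,t]\times\R^d}\int\overline F{}^2_{r-}\,\partial_\xi K_r\,\dd y'\,\dd q^1(r,y)+\E\int_{(s,t]\times\R^d}\int F^1_r\,\partial_{\xi'}K_r\,\dd y\,\dd q^2(r,y')\\
&\quad-\E\int_s^t\iint K_r\,g(y)\cdot g(y')\,\dd\nu^1_r\,\dd\nu^2_r\,\dd r.
\end{align*}
The product of the jumps is accounted for by taking $F^1_r$ rather than $F^1_{r-}$. Every term is continuous in $K$ for the $C^1$-norm on a fixed compact support. By density, the identity holds for all $K\in C^1_c(\R^{2d})$. Integration by parts gives
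\begin{align*}
-\int\overline F{}^2_{r-}\,\partial_\xi K_r\,\dd y'&=-\int K_r\,\dd\nu^2_{r-}-\int\overline F{}^2_{r-}\,\mathcal DK_r\,\dd y',\\
\int F^1_r\,\partial_{\xi'}K_r\,\dd y&=-\int K_r\,\dd\nu^1_r+\int F^1_r\,\mathcal DK_r\,\dd y.
\end{align*}
For $K\geq0$, the first terms on the right contribute nonpositive amounts when integrated against $m^1$ and $m^2$. Their integrals against $-\frac12G^2\nu^i_r\,\dd r$ combine with the covariation to give $\frac12|g(y)-g(y')|^2$, since $\nu^2_{r-}=\nu^2_r$ for a.e.\ $r$. The remaining terms are estimated using $|q^i|\leq\mu^i$.
\end{proof}

\begin{prop}\label{prop:local}
Let $0\leq\phi\in C^1_c(\R^d)$ and $Q_r=\E\langle F^1_r\overline F{}^2_r,\phi_r\rangle$. With a constant independent of $\phi$, we have for $0<t<T$
\begin{equation}\label{local}
Q_t\leq Q_{0-}+C\,\E\int_{[0,t]\times\R^d}|\partial_\xi\phi_r|\,\dd(\mu^1+\mu^2).
\end{equation}
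\end{prop}

\begin{proof}
{\em Step 1: The kernel.} Let $[s,t]\subset[0,T)$ with $\ell=\ell_{[s,t]}\leq\ell_0$. We take $\ell_0$ so small that also $\|\D\theta_I-\mathrm I\|_\infty\leq\frac12$ for all $I\subset[s,t]$. Fix $\delta\in(0,1)$ and $n\geq1$, and let $t_i,\Theta_i,e_i$ be as in Proposition \ref{prop:dyadic}. Put $\lambda_0=1$ and $\lambda_{i+1}=(1+2e_i)\lambda_i$. By \eqref{dyadic}, all $\lambda_i$ are bounded by $\lambda:=\exp(C\ell^\gamma)$, which does not depend on $n$. For $r\geq t_i$ define
$$K^i_r(y,y')=\phi_r(y)\,\varrho_\delta\big(\lambda_i(H^i_r(y)-H^i_r(y'))\big),\qquad H^i_r=\Theta_i\circ\theta_{t_i,r}.$$
This is the transport of $K^i_{t_i}$ along the flow, as in Lemma \ref{lem:doubling}. Since $\|\D\Theta_{i+1}-\mathrm I\|_\infty\leq\frac12$,
$$|H^i_{t_{i+1}}(y)-H^i_{t_{i+1}}(y')|\leq|\Theta_{i+1}(y)-\Theta_{i+1}(y')|+e_i|y-y'|\leq(1+2e_i)|\Theta_{i+1}(y)-\Theta_{i+1}(y')|.$$
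As $\varrho$ is radially nonincreasing, we obtain
\begin{equation}\label{reset}
K^{i+1}_{t_{i+1}}\leq K^i_{t_{i+1}}.
\end{equation}

{\em Step 2: The error terms.} Let $i<2^n$ and $r\in[t_i,t_{i+1}]$. On the support of $K^i_r$ we have $|y-y'|\leq4\delta$. Moreover $\|\D H^i_r-\D\Theta_i\|_\infty\leq C2^{-n/p}$ by Theorem \ref{thm:flow}(iii). Hence, on this support, \eqref{dyadic} gives
$$|\partial_\xi H^i_r(y)-\partial_{\xi'}H^i_r(y')|\leq C\ell^\kappa\delta+C2^{-n/p}.$$
By the chain rule,
\begin{equation}\label{DK}
|\mathcal DK^i_r|\leq C\delta^{-d}\ind_{|y-y'|\leq4\delta}\Big(|\partial_\xi\phi_r(y)|+\big(\ell^\kappa+2^{-n/p}\delta^{-1}\big)\phi_r(y)\Big).
\end{equation}
The supports of all $\phi_r$ lie in a fixed ball. By (H2), $|g(y)-g(y')|^2\leq\delta\varsigma(\delta)$ on the support of $K^i_r$, where $\varsigma(\delta)\to0$ as $\delta\to0$. The $\nu^1_r\otimes\nu^2_r$-measure of this support is at most $C_\phi\delta^N$, and $K^i_r\leq C_\phi\delta^{-N-1}$. Therefore
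\begin{equation}\label{ito}
\iint K^i_r|g(y)-g(y')|^2\,\dd\nu^1_r\,\dd\nu^2_r\leq C_\phi\varsigma(\delta).
\end{equation}

{\em Step 3: A short interval.} Apply Lemma \ref{lem:doubling} on each $[t_i,t_{i+1}]$ and sum, using \eqref{reset}. The first and last kernels satisfy
$$K^0_s=\phi_s(y)\varrho_\delta(y-y'),\qquad K^{2^n}_t\geq\phi_t(y)\varrho_\delta\big(\lambda(\theta_{s,t}y-\theta_{s,t}y')\big).$$
We let $n\to\infty$ and then $\delta\to0$. The value of $I_s$ at the first kernel tends to $Q_s$. Since $\theta_{s,t}$ preserves volume, the value of $I_t$ at the lower bound for the last kernel tends to $\lambda^{-d}Q_t$. The functions $\phi_r(y)$ and $\partial_\xi\phi_r(y)$ are continuous with compact support in $(r,y)$. Thus \eqref{DK} and \eqref{ito} give
\begin{equation}\label{short}
Q_t\leq\mathrm e^{C\ell^\gamma}\Big(Q_s+C\,\E\int_{(s,t]\times\R^d}\big(|\partial_\xi\phi_r|+\ell^\kappa\phi_r\big)\,\dd(\mu^1+\mu^2)\Big).
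\end{equation}

{\em Step 4: Conclusion.} Divide $[0,t]$ into $k$ parts of equal $\tau$-length, so that $\ell^p\leq\tau(T)/k$ on each part, and iterate \eqref{short}. The product of the exponential factors is at most $\exp(Ck^{1-\gamma/p})$, which tends to $1$ as $k\to\infty$. The terms containing $\ell^\kappa\phi_r$ add up to $O(k^{-\kappa/p})$. This proves \eqref{local}.
\end{proof}

\begin{thm}[Reduction and contraction]\label{thm:reduction}
Generalized kinetic solutions $F^1,F^2$ with data $u_{1,0},u_{2,0}$ satisfy
\begin{equation}\label{global}
\E\int F^1_t\overline F{}^2_t\,\dd y\leq\E\|(u_{1,0}-u_{2,0})^+\|_{L^1_x},\qquad0<t<T.
\end{equation}
Consequently, there is at most one generalized kinetic solution with a given datum, and it is of the form $\ind_{u>\xi}$.
\end{thm}

\begin{proof}
In \eqref{local} take $\phi=\chi(\cdot/R)$, where $0\leq\chi\leq1$ is smooth, equal to $1$ on $B_1$ and supported in $B_2$. By Theorem \ref{thm:flow}(i), $\phi_r\to1$ as $R\to\infty$, and $|\partial_\xi\phi_r|\leq CR^{-1}\ind_{B_{3R}}$ for large $R$. On $B_{3R}$ we have $G^2\leq2g_0^2+CR\eta_R$. Hence
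$$\frac1R\,\E\mu^i([0,T]\times B_{3R})\leq\frac1R\,\E m^i([0,T]\times B_{3R})+\frac{T\Lambda}R+C\,\E\int_0^T\nu^i_r(\eta_R)\,\dd r.$$
This tends to $0$ by \eqref{decay} and dominated convergence. Fatou's lemma now gives \eqref{global}, because $\int\ind_{u_{1,0}>\xi}(1-\ind_{u_{2,0}>\xi})\,\dd\xi=(u_{1,0}-u_{2,0})^+$.

Taking $F^1=F^2=F$, we see that $F_t\in\{0,1\}$ a.e. Since $F_t$ is nonincreasing in $\xi$, it equals $\ind_{u(t)>\xi}$. The function $u$ is finite a.e.\ because the $\nu_{t,x}$ are probability measures. If $F^1,F^2$ have the same datum, then \eqref{global} and its symmetric version give $u_1=u_2$.
\end{proof}

\section{Existence}\label{sec:ex}

We construct the solution in a way that also gives its stability. Let $n$ run through an infinite subset of $\mathbb N$, and let $\bz^n\to\bz$ uniformly with bounded $p$-variation. The constant sequence is allowed. By interpolation, after a slight increase of $p$, we may assume that $\bz^n\to\bz$ in $p$-variation. The inverse flow associated with $\bz^n$ is denoted by $\theta^n$.

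\subsection{The transport-collapse scheme}

Let $g^n$ be the piecewise affine interpolant of $g$ in $\xi$ with nodes $\mathbb Z/n$, multiplied by the cut-off $\chi(y/n)$. It is continuous, compactly supported, and Lipschitz in $\xi$ uniformly in $x$. It obeys the growth bound of (H2) with the same constants, and $g^n\to g$ locally uniformly. Put $t_i=iT/n$, and $\underline r=t_i$ for $r\in[t_i,t_{i+1})$.

Starting from $u^n(0)=u_0$, we define $u^n$ on $[t_i,t_{i+1})$ as the jointly measurable solution of
$$\dd u^n(t,x)=g^n(x,u^n(t,x))\,\dd W.$$
At time $t_{i+1}$ we transport and collapse, that is, we set
$$\tilde F=\ind_{u^n(t_{i+1}-)>\xi}\circ\theta^n_{t_i,t_{i+1}},\qquad u^n(t_{i+1},x)=\int_\R(\tilde F-\ind_{0>\xi})\,\dd\xi.$$
The flow preserves volume and has bounded displacement. Hence $\tilde F-\ind_{0>\xi}$ is integrable on $B\times\R$ for every ball $B\subset\R^N$, and $u^n$ remains locally integrable. Let
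$$m_{i+1}(x,\xi)=\int_{-\infty}^\xi\big(\ind_{u^n(t_{i+1},x)>\zeta}-\tilde F(x,\zeta)\big)\,\dd\zeta,\qquad m^n=\sum_{i\geq1}\delta_{t_i}\otimes m_i\,\dd y.$$
The integrand is nonnegative for $\zeta<u^n$, nonpositive for $\zeta>u^n$, and has integral zero. So $m^n\geq0$.

Let $F^n=\ind_{u^n>\xi}$, $\nu^n=-\partial_\xi F^n$ and $\phi^n_r=\phi\circ\theta^n_{\underline r}$. The transport step satisfies $\langle F^n_{t_{i+1}-},\phi^n_{t_i}\rangle=\langle\tilde F,\phi^n_{t_{i+1}}\rangle$, and the collapse adds $\partial_\xi m_{i+1}$ to $\tilde F$. Together with It\^o's formula between the grid points, this gives
\begin{equation}\label{scheme}
\langle F^n_t,\phi^n_t\rangle=\langle\ind_{u_0>\xi},\phi\rangle+\int_0^t\nu^n_r(g^n\phi^n_r)\,\dd W_r+\frac12\int_0^t\nu^n_r(|g^n|^2\partial_\xi\phi^n_r)\,\dd r-\int_{[0,t]\times\R^d}\partial_\xi\phi^n_r\,\dd m^n.
\end{equation}

\begin{lemma}\label{lem:apriori}
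For $q\geq1$ and all large $n$, with $C$ independent of $n$, $R$ and $u_0$,
\begin{align*}
\E\Big[\sup_{t\leq T}E_R(u^n(t))^q\,\Big|\,\mf_0\Big]&\leq C\big(E_R(u_0)+\Lambda/R\big)^q,&&R>0,\\
\E\Big[\big(R^{-1}m^n(\{|\xi|\leq R\})\big)^q\,\Big|\,\mf_0\Big]&\leq C\big(E_R(u_0)+\Lambda/R\big)^q,&&R\geq1.
\end{align*}
\end{lemma}

\begin{proof}
By Jensen's inequality we may assume $q\geq2$. Since $\bz^n\to\bz$ in $p$-variation, there is $h>0$ such that, for large $n$ and $0\leq t-s\leq h$, the map $\theta^n_{s,t}$ satisfies \eqref{zero} and
$$\|\theta^n_{s,t}-\id\|_\infty\leq\tfrac12,\qquad\|\D\theta^n_{s,t}-\mathrm I\|_\infty\leq\tfrac12.$$
Fix a grid point $s$. For $r\in[s,s+h]$ let $\zeta_r$ be the $\xi$-component of $\theta^n_{s,\underline r}$. Then $\frac12\leq\partial_\xi\zeta_r\leq\frac32$. Thus $\zeta_r(x,\cdot)$ has a unique zero $\xi_r(x)$, and $|\xi_r(x)|\leq\min\{1,Cb_0(x)\}$. Define
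$$\Psi_r=\frac{\zeta_r}{R+|\zeta_r|},\qquad Y_r=\int(F^n_r-\ind_{0>\zeta_r})\Psi_r\,\dd y=\int_{\R^N}\int_{\xi_r(x)}^{u^n(r,x)}\Psi_r\,\dd\xi\,\dd x.$$
The integrand in the first expression for $Y_r$ is nonnegative. Up to absolute multiplicative constants,
\begin{equation}\label{comp}
\Psi_r\asymp\frac{\xi-\xi_r}{R+|\xi-\xi_r|},\qquad\partial_\xi\Psi_r\asymp\frac R{(R+|\xi-\xi_r|)^2},\qquad Y_r\asymp E_R(u^n(r)-\xi_r).
\end{equation}
Since $\eta_R(v+w)\leq4\eta_R(v)+4w^2/R$, it follows that $Y_r+\Lambda/R\asymp E_R(u^n(r))+\Lambda/R$, with constants independent of $R$.

The transport step leaves $Y$ unchanged, because $\zeta_{t_{i+1}}=\zeta_{t_i}\circ\theta^n_{t_i,t_{i+1}}$. For the collapse we integrate by parts in $\xi$ for each $x$, and then use Tonelli's theorem. Between the grid points we apply It\^o's formula for each $x$ and integrate, recalling that $g^n$ has compact support. We get
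$$Y_t+\int_{(s,t]\times\R^d}\partial_\xi\Psi_r\,\dd m^n=Y_s+\int_s^t\nu^n_r(g^n\Psi_r)\,\dd W_r+\frac12\int_s^t\nu^n_r(|g^n|^2\partial_\xi\Psi_r)\,\dd r.$$
Now $|g^n|\leq g_0+Cb_0+C|\xi-\xi_r|$. By \eqref{comp} and Young's inequality,
$$|g^n||\Psi_r|+|g^n|^2\partial_\xi\Psi_r\leq C\eta_R(\xi-\xi_r)+C(g_0^2+b_0^2)/R.$$
So both integrands on the right are bounded by $C(Y_r+\Lambda/R)$. Also, $\partial_\xi\Psi_r\geq c/R$ for $|\xi|\leq R$ if $R\geq1$. The Burkholder--Davis--Gundy inequality and Gronwall's lemma, with the usual localization, bound the two quantities of the lemma on $[s,s+h]$ by $C\,\E[(E_R(u^n(s))+\Lambda/R)^q\,|\,\mf_0]$. The number of such intervals needed to cover $[0,T]$ is bounded independently of $n$.
\end{proof}

\subsection{Convergence of the scheme}

\begin{prop}\label{prop:conv}
There is a kinetic solution $u$ satisfying \eqref{est1} and \eqref{est2}, and $u^n\to u$ in $L^1(\Omega\times(0,T)\times B)$ for every ball $B\subset\R^N$.
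\end{prop}

\begin{proof}
{\em Step 1: Weak limits.} Let $\Gamma=(1+E_1(u_0))^{-1}$, which is $\mf_0$-measurable and positive. By Lemma \ref{lem:apriori} with $q=2$, the variables $\Gamma m^n([0,T]\times B_R)$ are bounded in $L^2(\Omega)$ for every $R$. Only countably many random elements are involved, so the Banach--Alaoglu theorem applies sequentially. Along a subsequence, $F^n\to F$ weak-star in $L^\infty(\Omega\times[0,T]\times\R^d)$, and there is a random nonnegative Radon measure $m$ such that
$$\E[\Gamma m^n(\Phi)]\to\E[\Gamma m(\Phi)]\qquad\text{for all $R$ and all }\Phi\in L^2(\Omega;C_0([0,T]\times B_R)).$$
The function $F$ is progressively measurable, takes values in $[0,1]$, and is nonincreasing in $\xi$. For $\phi\in C_c(\R^d)$, the process $\Gamma m(\ind_{[0,t]}\phi)$ is right-continuous and is a weak limit in $L^2(\Omega\times[0,T])$ of progressively measurable processes. It is therefore adapted.

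By lower semicontinuity, $m$ satisfies \eqref{est2}. This implies \eqref{decay}, since $\E E_R(u_0)\to0$ as $R\to\infty$. Next, we have
\begin{equation}\label{lsc}
E_R(u^n(t))=\int(F^n_t-\ind_{0>\xi})\eta_R'(\xi)\,\dd y,
\end{equation}
where the integrand is nonnegative and affine in $F^n$. So the bound of Lemma \ref{lem:apriori} for $\E\int_0^TE_1(u^n)\,\dd t$ passes to $F$. It forces $F\to1$ as $\xi\to-\infty$ and $F\to0$ as $\xi\to\infty$. Hence $\nu_{t,x}=-\partial_\xi F_t(x,\cdot)$ is a probability measure, and $\E\int_0^T\nu_t(\eta_1)\,\dd t<\infty$.

{\em Step 2: The equation.} By Theorem \ref{thm:flow}(i), $\phi^n_r\to\phi_r$ in $C^1$, uniformly in $r$ and with supports in a fixed ball. For $\psi\in C^1_c([0,T]\times\R^d)$, the processes $\nu^n_r(\psi(r))=\langle F^n_r,\partial_\xi\psi(r)\rangle$ converge weakly in $L^2(\Omega\times[0,T])$ to $\nu_r(\psi(r))$. The local mass of $\nu^n_r$ is uniformly bounded. The convergence therefore extends to continuous compactly supported $\psi$, also with values in $\ell^2$. Thus the two integrands involving $g^n$ in \eqref{scheme} converge weakly to the corresponding ones in \eqref{weak}. So do the integrals, since It\^o integration is a bounded linear map.

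Now multiply \eqref{scheme} by $\Gamma\vartheta(\omega)\alpha(t)$, with $\vartheta$ and $\alpha$ bounded, and integrate over $\Omega\times[0,T]$. In the last term, $\Gamma m^n$ is tested against $\vartheta\,\partial_\xi\phi^n_r\int_r^T\alpha\,\dd t$, which converges uniformly to a function that is continuous in $(r,y)$. We can therefore pass to the limit in every term. As $\Gamma>0$, we obtain \eqref{weak}. By Theorem \ref{thm:reduction}, $F=\ind_{u>\xi}$ for the unique kinetic solution $u$. In particular, the whole sequence $F^n$ converges.

{\em Step 3: Strong convergence.} Since $F\in\{0,1\}$, we have $|F^n-F|=F^n(1-F)+F(1-F^n)$. Weak-star convergence thus gives $F^n\to F$ in $L^1(\Omega\times[0,T]\times B_R)$ for every $R$. Furthermore,
$$|u^n-u|=\int_\R|F^n-F|\,\dd\xi\leq\int_{-R}^R|F^n-F|\,\dd\xi+\eta_R(u^n)+\eta_R(u).$$
By Lemma \ref{lem:apriori} and dominated convergence, the integrals of the last two terms tend to $0$ as $R\to\infty$, uniformly in $n$. This proves the convergence of $u^n$. Finally, \eqref{est1} follows from Lemma \ref{lem:apriori} and Fatou's lemma along an a.e.\ convergent subsequence.
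\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (ii) follow from Proposition \ref{prop:conv} and Theorem \ref{thm:reduction}. The right-hand side of \eqref{lsc} is weak-star lower semicontinuous. By \eqref{est1} and right-continuity, $u(t)$ is therefore finite a.e.\ for every $t<T$, and (iii) is \eqref{global}.

For (iv), let $u^k$ be the solution driven by $\bz^k$. By Proposition \ref{prop:conv} for the constant sequence $\bz^k$, we can choose $n_k>n_{k-1}$ such that the scheme with index $n_k$ and driver $\bz^k$ is within $1/k$ of $u^k$ in $L^1(\Omega\times(0,T)\times B_k)$. By the same proposition, these schemes converge to $u$ as $k\to\infty$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Flux of regularity below $p$}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
{\em Step 1: The flux.} Fix $\gamma<\gamma'<p'<p$ and an even integer $n\geq p$. Let $\Pi(s)=(-1)^{\lfloor s\rfloor}$, and let $\Pi_k$ be its mollification at scale $k^{-2}$. Then $|\Pi_k|\leq1$ and $\Pi_k(s+1)=-\Pi_k(s)$. Also $|\Pi_k^{(j)}|\leq C_jk^{2j}$, and $\Pi_k=\Pi$ outside a set of density $2k^{-2}$. Put
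$$\lambda_k=2^{k^2},\qquad L_k=\lceil\lambda_k^{\gamma'}\rceil,\qquad c_k=\frac{\lambda_k}{2^{n+1}\lambda_{k-1}L_k},\qquad S(s)=\sum_{k\geq2}c_k\Pi_k(\lambda_ks).$$
The $k$-th term has $\Lip^\gamma$-norm at most $C4^kk^{2\gamma}\lambda_k^{\gamma-\gamma'}$, so $S\in\Lip^\gamma$. As the columns of $a$ we take the divergence-free fields
$$(1,0),\qquad(0,1),\qquad(S(x_2),0),\qquad(0,S(x_1)).$$
For a Lipschitz driver, the equation is a linear transport equation with a Lipschitz velocity field. Its solution is $u_0$ composed with the inverse flow.

{\em Step 2: Shears generated by loops.} Let $\mathcal L_0$ be the segment of length $\ell$ in the direction $z^3$. Let $\mathcal L_{j+1}$ be the concatenation of four pieces: the segment of length $\ell$ in the direction $z^2$, the path $\mathcal L_j$, the reversed segment, and the reversal of $\mathcal L_j$. By induction, the flow along $\mathcal L_j$ is the shear $x_1\mapsto x_1+\ell\Delta_\ell^jS(x_2)$, where $\Delta_\ell S=S(\cdot+\ell)-S$. The loop $\mathcal L_n$ has length $C\ell$. Its signature is an $n$-fold iterated group commutator, hence trivial up to level $n\geq\lfloor p\rfloor$. The directions $z^1,z^4$ give the analogous shear of $x_2$.

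Let $\sx_k=x_2$ for odd $k$ and $\sx_k=x_1$ for even $k$. Block $k$ consists of $L_k$ copies of the loop with $\ell=1/\lambda_k$ that shears $\sx_{k-1}$. It moves $\sx_{k-1}$ by $s_k(\sx_k)$, where $s_k=L_k\lambda_k^{-1}\Delta^n_{1/\lambda_k}S$. The terms of $S$ with index $j>k$ do not contribute, since $\lambda_j/\lambda_k$ is even. The term $j=k$ contributes $\Pi_k(\lambda_k\cdot)/(2\lambda_{k-1})$. For $j<k$ we have $c_j/c_k\leq2(\lambda_k/\lambda_j)^{\gamma'}$, so
\begin{equation}\label{shear}
\Big|\lambda_{k-1}s_k-\frac12\Pi_k(\lambda_k\cdot)\Big|\leq C\sum_{j<k}j^{2n}\Big(\frac{\lambda_j}{\lambda_k}\Big)^{n-\gamma'}=:\epsilon_k,\qquad\sum_k\epsilon_k<\infty.
\end{equation}
Let $\Phi_k$ be the inverse of this shear. It is a measure-preserving map of the torus $(\R/2\mathbb Z)^2$, which we equip with normalized Lebesgue measure.

{\em Step 3: Mixing.} For $k\geq k_0$ put
$$w_k=\Pi(\lambda_k\sx_k)\prod_{j=k_0}^{k-1}\Pi\big(\lambda_j\sx_j-\tfrac12\big).$$
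For $\varsigma=\pm1$ we have $\Pi(s-\frac\varsigma2)=\varsigma\Pi(s-\frac12)$. By \eqref{shear}, composition with $\Phi_k$ therefore turns the factor $\Pi(\lambda_{k-1}\sx_{k-1})$ of $w_{k-1}$ into $\Pi(\lambda_k\sx_k)\Pi(\lambda_{k-1}\sx_{k-1}-\frac12)$, outside a set of measure $C(k^{-2}+\epsilon_k)$. The other factors change on a set of measure at most $C\sum_{j\leq k-2}\lambda_j/\lambda_{k-1}\leq C4^{-k}$.

These errors are summable. Let $\Psi_k=\Phi_{k_0+1}\circ\dots\circ\Phi_k$. If $k_0$ is large, then $w_{k_0}\circ\Psi_k=w_k$ outside a set of measure $\frac1{20}$, for all $k>k_0$. Let $\mathcal T_k$ be the translation of $\sx_k$ by $1/\lambda_k$. Then $w_k\circ\mathcal T_k=-w_k$ outside a set of measure $C4^{-k}\leq\frac1{20}$. Consequently,
\begin{equation}\label{flip}
w_{k_0}\circ\Psi_k\circ\mathcal T_k\circ\Psi_k^{-1}=-w_{k_0}\qquad\text{outside a set of measure }\tfrac3{20}.
\end{equation}
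For large $k_0$, the map $\Psi_k\circ\mathcal T_k\circ\Psi_k^{-1}$ moves points of $\R^2$ by at most $1$. We take $u_0=w_{k_0}\ind_{[-1,3]^2}$.

{\em Step 4: The paths.} Run each loop of block $j$ at constant speed in time $c\lambda_j^{-p'}$. Since $\sum_jL_j\lambda_j^{-p'}<\infty$, we can choose $c$ so that the blocks $j>k_0$ fill $[0,1)$. For $k>k_0$, the path $z^k$ runs through the blocks $k_0+1,\dots,k$ and rests until time $2$. On $[2,3]$ it retraces its course on $[0,1]$ backwards, and then it rests. The path $\tilde z^k$ has the same increments, except that on $[1,2]$ it runs at constant speed along the segment whose inverse flow is $\mathcal T_k$. For $t\in[3,4]$,
$$u^k(t)=u_0,\qquad\tilde u^k(t)=u_0\circ\Psi_k\circ\mathcal T_k\circ\Psi_k^{-1}.$$
The asserted values of the integrals follow from \eqref{flip}.

If $s<t$ lie within one loop of block $j$, the increment of the lift has Carnot--Carath\'eodory norm at most $C\lambda_j^{-1}\lambda_j^{p'}(t-s)\leq C(t-s)^{1/p'}$. Complete loops have trivial increment. Hence the lifts of $z^k$ and $\tilde z^k$ are uniformly $\frac1{p'}$-H\"older. They converge uniformly to the same path, since the loops of block $j$ and the extra segment have lengths $O(1/\lambda_j)$ and $1/\lambda_k$. As $p'<p$, interpolation gives convergence in the $\frac1p$-H\"older metric.
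\end{proof}

\subsection{Pathwise forcing}

The arrival time $h(x)$ of the shock at the point $x$ will solve
\begin{equation}\label{RH}
h'(x)=2+\beta(x)Z(h(x)),\qquad h(0)=0,
\end{equation}
where $Z$ is an exponential of the noise. We first show that a suitable $\beta$ destroys uniqueness for this equation. The lower bound on the oscillation below is the H\"older roughness of \cite{HP}.

\begin{lemma}\label{lem:ode}
Let $0<\sigma\leq1$ and let $Z:[0,\sigma]\to(0,2]$ be H\"older continuous. Assume that, for some $c>0$ and $\vartheta\in(0,1)$, $\osc_JZ\geq c|J|^\vartheta$ for all intervals $J\subset[0,\sigma]$. Then there is $\beta:[0,1]\to[0,1]$, with at most two discontinuities and supported in an interval $[x_0,x_1]\subset(0,\sigma/4)$, such that \eqref{RH} has two solutions $h_1,h_2$ on $[0,\sigma/4]$ with $h_1(\sigma/4)<h_2(\sigma/4)$.
\end{lemma}

\begin{proof}
On the open set $\{0<h_1<h_2<\sigma\}$ consider the autonomous system
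$$h_i'=2+\beta Z(h_i),\quad i=1,2,\qquad\beta=\min\{1,\Delta^+/\delta\},$$
where $\delta=h_2-h_1$ and $\Delta=Z(h_2)-Z(h_1)$. Its right-hand side is continuous. By Peano's theorem it has a maximal backward solution on an interval $(x_-,0]$, with $h_1(0)=\sigma/4$ and $\delta(0)=\delta_0$ small. Since $2\leq h_i'\leq4$, we have $|x_-|\leq1$. Moreover,
$$\delta'=\beta\Delta\geq0,\qquad\Delta^+\leq\delta'+\delta.$$
Let $\bar Z=\delta^{-1}\int_{h_1}^{h_2}Z(s)\,\dd s\in(0,2]$. We have
$$(\delta\bar Z)'=\Delta\big(2+\beta Z(h_1)+\beta Z(h_2)\big)\leq6\Delta^+,\qquad\text{hence}\qquad\bar Z'\leq6(\log\delta)'+6.$$
Let $\delta_k=2^{-k}\delta_0$, and let $I_k$ be the interval on which $\delta_{k+1}<\delta\leq\delta_k$. On $I_k$, the positive variation of $\bar Z$ is at most $6\log2+6\leq11$. Its total variation there is thus at most $24$.

Let $\alpha$ and $H$ be the H\"older exponent and constant of $Z$. On $I_k$ we have $|\bar Z-Z(h_1)|\leq H\delta_k^\alpha$. Define $r$ by $cr^\vartheta=4H\delta_k^\alpha$. On any subinterval of $I_k$ of length $r$, the function $Z(h_1)$ oscillates by at least $cr^\vartheta$, so $\bar Z$ oscillates by at least $cr^\vartheta/2$. It follows that $\lfloor|I_k|/r\rfloor\,cr^\vartheta/2\leq24$. Therefore
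$$|I_k|\leq r+48c^{-1}r^{1-\vartheta}\leq C\delta_k^\epsilon,\qquad\epsilon=\alpha(1-\vartheta)/\vartheta.$$
Summing over $k$ gives $|x_-|\leq C\delta_0^\epsilon\leq\sigma/32$ if $\delta_0$ is small. Then $h_1\geq\sigma/8$ throughout. By maximality, $h_1$ and $h_2$ have a common limit $t_0\geq\sigma/8$ as $x\downarrow x_-$.

Translate the variable $x$ so that $x_-$ becomes $x_0=t_0/2$ and $0$ becomes $x_1$. Outside $(x_0,x_1]$ put $\beta=0$, and extend $h_1,h_2$ with slope $2$. Both now solve \eqref{RH}. We have $2x_1\leq h_1(x_1)=\sigma/4$ and $h_2(\sigma/4)-h_1(\sigma/4)=\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noflow}]
{\em Step 1: An explicit solution.} Let $u_0=(2+\beta)\ind_{(0,1)}$ with a deterministic step function $\beta$. For $0<x<1$ let $U(\cdot,x)$ solve $\dd U=g(U)\,\dd W$ with $U(0,x)=u_0(x)$. Then $U$ is bounded, $U\geq2$, and $U\equiv2$ where $\beta=0$. Define $X$ by
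$$\dot X_t=1/U(t,X_t),\qquad X_0=0.$$
On each step of $\beta$ the right-hand side does not depend on $X$. So $X$ is well defined and adapted, and $X_t\leq\frac12$. Define $u\geq0$ by
\begin{equation}\label{explicit}
\ind_{u(t,x)>\xi}=\begin{cases}\ind_{X_t<x<1+tf'(\xi)},&0<\xi<1,\\ \ind_{X_t<x<1}\ind_{U(t,x)>\xi},&\xi>1.\end{cases}
\end{equation}
Thus $u=0$ to the left of the shock $X_t$, and $u=U$ between the shock and $x=1$. For $x>1$, $u$ is a fixed rarefaction wave with values in $[0,1]$, where $g$ vanishes.

Let us check \eqref{weak}. Here $\phi_t(x,\xi)=\phi(x-tf'(\xi),\xi)$. The region $\xi<0$ contributes a constant to $\langle F_t,\phi_t\rangle$, and the rest is
$$\int_0^1\int_{X_t-tf'(\xi)}^1\phi\,\dd x\,\dd\xi+\int_{X_t}^1\int_1^{U(t,x)}\phi\,\dd\xi\,\dd x.$$
In the second term we apply It\^o's formula for each $x$, up to the time at which the shock reaches $x$. We obtain the two integrals involving $g$ in \eqref{weak} and, with $U_r=U(r,X_r)$, the term
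$$\int_0^t\int_0^{U_r}\Big(f'(\xi)-\frac1{U_r}\Big)\phi_r(X_r,\xi)\,\dd\xi\,\dd r=-\int_0^t\int_0^{U_r}\Big(f(\xi)-\frac\xi{U_r}\Big)\partial_\xi\phi_r(X_r,\xi)\,\dd\xi\,\dd r.$$
By concavity, $f(\xi)\geq\min\{\xi,1\}\geq\xi/U_r$ on $[0,U_r]$. So this term defines a finite kinetic measure. By uniqueness, \eqref{explicit} is the kinetic solution.

Put $Z_t=\exp(W_t-t/2)$ and $\sigma=t_*\wedge\inf\{t:Z_t=2\}>0$. By \eqref{fg}, $U=2+\beta Z$ up to time $\sigma$. As $\dot X\geq\frac14$ up to that time, the shock reaches $\sigma/4$ no later than $\sigma$. The inverse function $h$ of $X$ thus solves \eqref{RH} on $[0,\sigma/4]$. Suppose that, for the given $\omega$, $\beta$ vanishes on $(\sigma/4,1)$. Then $X_{t_*}=\sigma/4+(t_*-h(\sigma/4))/2$, and $u(t_*)=2$ on $(X_{t_*},1)$. Hence
\begin{equation}\label{mass}
\int_\R u(t_*)\,\dd x=h(\sigma/4)+C(\sigma,t_*),
\end{equation}
where the last term does not depend on $\beta$.

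{\em Step 2: Proof of} (i). Splitting an interval $J$ into pieces of length $|J|^{3/2}$ shows that
$$\mathbb P(\osc_JW\leq|J|^{3/4})\leq C\exp(-c|J|^{-1/2}).$$
By the Borel--Cantelli lemma over dyadic intervals, $Z$ a.s.\ satisfies the assumptions of Lemma \ref{lem:ode} with $\vartheta=\frac34$. There are countably many step functions with rational nodes and values. For a.e.\ $\omega$, the map $\varphi(\omega,\cdot)$ is therefore given by \eqref{explicit} on all the corresponding data at once.

Fix $\omega$ with both properties, and take $\beta,h_1,h_2$ from Lemma \ref{lem:ode}. Since $\beta$ is Riemann integrable, there are rational step functions $0\leq\beta^{-,n}\leq\beta\leq\beta^{+,n}\leq1$ that vanish on $(\sigma/4,1)$ and converge to $\beta$ in $L^1$. Let $h^{\pm,n}$ be the corresponding solutions of \eqref{RH}. On a step where $\beta^{+,n}=c$, the function $P(s)=\int_0^s(2+cZ)^{-1}$ is increasing and
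$$(P\circ h_2)'\leq1=(P\circ h^{+,n})'.$$
By induction over the steps, $h_2\leq h^{+,n}$. In the same way $h^{-,n}\leq h_1$. By \eqref{mass}, the images under $\varphi(\omega,\cdot)$ of the data $(2+\beta^{\pm,n})\ind_{(0,1)}$ have integrals that differ by at least $h_2(\sigma/4)-h_1(\sigma/4)>0$. Both sequences of data converge to $(2+\beta)\ind_{(0,1)}$, so $\varphi(\omega,\cdot)$ is discontinuous at this point.

{\em Step 3: Proof of} (ii). Fix $\vartheta\in(\alpha,1)$. Let $w$ be a $\vartheta$-H\"older path with $w_0=0$, $|w|\leq\frac12$ and $\osc_Jw\geq c|J|^\vartheta$ for all $J\subset[0,1]$. A small multiple of $\sum_k\lambda^{-k\vartheta}\sin(\lambda^kt)$ with $\lambda$ large has these properties, see \cite[Example 11.3]{F}. Apply Lemma \ref{lem:ode} with $Z=\mathrm e^w$ and $\sigma=t_*$, and put $u_0=(2+\beta)\ind_{(0,1)}$. Choose smooth $w^n\to w$ in $C^\alpha$ with $w^n_0=0$, and set
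$$w^{\pm,n}_t=w^n_t\pm\frac t{2x_0}\|w^n-w\|_\infty,\qquad Z^{\pm,n}=\exp(w^{\pm,n}).$$
Then $w^{\pm,n}\to w$ in $C^\alpha$. We have $Z^{-,n}\leq Z\leq Z^{+,n}$ on $[2x_0,1]$, and $Z^{\pm,n}\leq2$ for large $n$.

Since $Z^{\pm,n}$ is Lipschitz, \eqref{RH} with $Z^{\pm,n}$ in place of $Z$ has a unique solution $h^{\pm,n}$. Repeat the computation of Step 1 with the ordinary chain rule, taking $U=2+\beta Z^{\pm,n}$ and $X=(h^{\pm,n})^{-1}$. It shows that \eqref{explicit} satisfies the kinetic formulation of \eqref{eq:semi}. Hence it is the entropy solution $u^{\pm,n}$, and \eqref{mass} holds.

On $[0,x_0]$, all of $h_1,h_2,h^{\pm,n}$ equal $2x$. For $x\geq x_0$, $h_2$ is a subsolution of the equation for $h^{+,n}$, and $h_1$ is a supersolution of the equation for $h^{-,n}$. The comparison principle gives $h^{-,n}\leq h_1$ and $h_2\leq h^{+,n}$. The claim follows from \eqref{mass}.
\end{proof}

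\end{document}
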